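\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Row}{\mathcal R}
\newcommand{\Col}{\mathcal C}
\DeclareMathOperator{\vc}{vc}

\title{A Diameter Dichotomy for Convex Bodies\\ in Three and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the types of convex objects in $\R^d$, $d\ge3$, whose intersection graphs admit a truly subquadratic diameter test for every fixed threshold.
A type is a semialgebraic family of convex bodies that is closed under translation.
It is a \emph{belt type} if $d=3$, it has finitely many bodies up to translation, and all differences $S-S'$ of its bodies are polytopes whose normal fan is given by one common plane arrangement.
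For a belt type, neighbourhoods of any fixed radius have bounded VC-dimension, and every fixed threshold can be tested in expected time $O(n^{2-\varepsilon})$.
For any other type, the VC-dimension is unbounded at every radius $r\ge2$, and every threshold $\Delta\ge4$ needs essentially quadratic time under the Orthogonal Vectors hypothesis.
This proves the VC-Dimension vs Diameter Conjecture of Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng (SoCG 2026) for convex bodies in dimension at least three, together with its converse for $\Delta\ge4$.
The main step extends Zhang's barrier argument for unit cubes to cones with arbitrarily many facets.
\end{abstract}

\section{Introduction}

The problem \textsc{Diameter}-$\Delta$ asks whether any two of $n$ given objects are joined by a path of at most $\Delta$ edges in their intersection graph.
Searching from every vertex costs at least quadratic time.
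Whether one can do polynomially better depends on the objects.

In the plane, the known algorithms rest largely on the VC-dimension of neighbourhoods, following Ducoffe, Habib, and Viennot~\cite{dhv}.
Duraj, Konieczny, and Pot\k{e}pa~\cite{dkp} showed that this dimension is at most four for translates of any convex body.
They solved \textsc{Diameter}-$\Delta$ in truly subquadratic time for translates of a convex polygon.
Chang, Gao, and Le~\cite{cgl} proved the same dimension bound for pseudo-disks, and Chan et al.~\cite{focs} computed the exact diameter for unit disks and for squares.

In higher dimensions, the known results concern balls and boxes.
Bringmann et al.~\cite{bkknp} proved conditional quadratic lower bounds for unit balls and unit cubes in $\R^3$ when $\Delta$ grows with $n$.
Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{landscape} showed that $\Delta=3$ is hard for unit balls and arbitrary cubes in $\R^3$ and for unit cubes in $\R^4$, but subquadratic for unit cubes in $\R^3$.
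Zhang~\cite{zhang} extended the last result to every fixed $\Delta$ by bounding the VC-dimension at every fixed radius.

The \emph{VC-Dimension vs Diameter Conjecture} of~\cite{landscape} proposes a general rule.
It states that, for objects of constant description complexity in any dimension, \textsc{Diameter}-$\Delta$ is truly subquadratic whenever the radius-$\Delta$ neighbourhoods have bounded VC-dimension.
Its authors observe that the converse fails for boxes at $\Delta=2$.
We determine exactly which convex objects in dimension at least three satisfy the hypothesis.
We then show that they are the only tractable ones once $\Delta\ge4$.

\paragraph*{Our results.}
A \emph{body} is a compact convex set with nonempty interior.
A \emph{type} in $\R^d$ is a nonempty family $\F=\{S_p:p\in\Omega\}$ of bodies that is closed under translation and for which $\{(p,x):p\in\Omega,\ x\in S_p\}$ is semialgebraic.
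A \emph{shape} is a translation class of bodies.
Let $\vc_r(\F)$ be the supremum, over the intersection graphs of all finite lists of bodies from $\F$, of the VC-dimension of the radius-$r$ neighbourhoods.
Thus $\vc_r(\F)\ge k$ if some such graph has $k$ vertices on which these neighbourhoods cut out all $2^k$ subsets.

A \emph{belt polytope} is a polytope whose normal fan is the fan of a central hyperplane arrangement~\cite{bms}.
Every zonotope is one.
We call $\F$ a \emph{belt type} if $d=3$, there are finitely many shapes, and the sets $S-S'=\{s-s':s\in S,\ s'\in S'\}$ for $S,S'\in\F$ are belt polytopes with one common normal fan.

\begin{theorem}\label{thm:vc}
If $\F$ is a belt type, then $\vc_r(\F)$ is finite for every $r\ge0$.
\end{theorem}

Algorithms run on a real RAM that evaluates any fixed semialgebraic function in constant time.

\begin{theorem}\label{thm:alg}
For every belt type and every fixed $\Delta\ge1$, a Las Vegas algorithm solves \textsc{Diameter}-$\Delta$ in expected time $O(n^{2-\varepsilon})$, for some constant $\varepsilon>0$.
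\end{theorem}

The Orthogonal Vectors (OV) hypothesis is taken in the same model.
It says that no randomized $O(n^{2-\varepsilon})$-time algorithm, for any $\varepsilon>0$, decides whether two lists of $n$ subsets of $\{1,\dots,\lceil\log^2n\rceil\}$ contain a disjoint pair, one set from each list.

\begin{theorem}\label{thm:lower}
Let $\F$ be a type in $\R^d$, $d\ge3$, that is not a belt type.
Then $\vc_r(\F)=\infty$ for every $r\ge2$.
Under the OV hypothesis, \textsc{Diameter}-$\Delta$ for $\F$ has no $O(n^{2-\varepsilon})$-time algorithm for any fixed $\Delta\ge4$ and $\varepsilon>0$.
\end{theorem}

The three theorems give the conjecture and a converse.

\begin{corollary}
Let $\F$ be a type in $\R^d$, $d\ge3$, and fix $\Delta\ge2$.
If $\vc_\Delta(\F)$ is finite, then \textsc{Diameter}-$\Delta$ for $\F$ is truly subquadratic.
For $\Delta\ge4$, the converse holds under the OV hypothesis.
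\end{corollary}

\paragraph*{Examples and scope.}
The translates of a single body $S\subset\R^3$ form a belt type exactly when $S-S$ is a belt polytope.
Translates of a rhombic dodecahedron, or of a prism over any convex polygon, are therefore tractable.
Translates of a tetrahedron are hard, and so are the unit balls of the $\ell_1$ norm.
Axis-parallel boxes of finitely many shapes are tractable.
Two cubes with different edge directions are tractable separately and hard together.

We do not settle the conjecture for planar or nonconvex objects.
Nor do we classify the thresholds two and three outside the belt types.
For the three hard types of~\cite{landscape} listed above, that paper already reaches threshold three.
Our VC-dimension bounds are not explicit, whereas those of~\cite{zhang} for unit cubes are.

\paragraph*{Proof ideas.}
Theorem~\ref{thm:vc} builds on the barrier argument of Zhang~\cite{zhang}.
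There, groups of points are ordered in two of the three coordinates.
The neighbouring groups must not reach the target, so the next point of a path fails one comparison against each of them.
These two failures order the next layer in two coordinates again.

That argument represents a group by its minimum in the remaining coordinate.
A vertex of a general polytope lies on many facets, and no single representative serves all the remaining comparisons.
We instead extract a two-dimensional grid of walks, in which the diagonal neighbours of a walk are its barriers.
Two failed comparisons order either the rows or the columns of consecutive layers.
If their facets do not share an edge, they also force the two layers to be close at the relevant scale.
The belt condition prevents a layer from serving both rows and columns.
Section~\ref{sec:upper} gives this proof.
Similar grids occur as the crossings of Dreier, M\"ahlmann, and Toru\'nczyk~\cite{dmt}.

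The algorithms of~\cite{focs,zhang} use coloured range searching tailored to the objects.
Section~\ref{sec:alg} avoids this by sampling a constant number of rows and columns of the distance matrix.

For Theorem~\ref{thm:lower}, we realize the standard OV graph of~\cite{rvw} by cliques joined through label-preserving edges, as in~\cite{bkknp,landscape}.
The new part is to find the required geometry in every type that is not a belt type.
Section~\ref{sec:lower} does so in four cases.

\section{Reachability through belt polytopes}\label{sec:upper}

\subsection{Fans and comparisons}

For a polytope $Q$ and $x\in Q$, let $T_x$ be the cone generated by $Q-x$.
A nonzero vector $f$ is \emph{transverse} to a body $Q$ at $x\in Q$ if the line $x+\R f$ meets $Q$ only in $x$.
For a polytope, this says that neither $f$ nor $-f$ lies in $T_x$.
At a vertex $x$, it also says that some linear form in $f^\perp=\{\varphi:\varphi(f)=0\}$ is maximized only at $x$.

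\begin{lemma}[Arrangement fans]\label{lem:fan}
Let $D$ be a set of directions that contains all edge directions of a three-dimensional polytope $Q$.
The normal fan of $Q$ is the fan of the planes $f^\perp$, $f\in D$, if and only if no direction in $D$ is transverse at a vertex of $Q$.
In particular, $Q$ is a belt polytope if and only if none of its edge directions is transverse at a vertex.
\end{lemma}

\begin{proof}
Let $W$ be the union of the normal cones of the edges.
Its complement is the union of the interiors of the vertex normal cones.
The normal cone of an edge with direction $f$ spans $f^\perp$, so $W$ lies in the union of the planes.
The transversality condition says that every plane lies in $W$.
The two unions are equal exactly when the two fans have the same maximal cones.
Finally, any arrangement that defines the normal fan consists of the planes spanned by the edge normal cones.
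\end{proof}

Fix a belt type $\F$ until the end of Section~\ref{sec:alg}, and put $K=S-S$ for some $S\in\F$.
Let $\Lambda$ be the set of inward unit facet normals of $K$, viewed as linear forms.
Then $\Lambda=-\Lambda$.
For $x\in K$, let $\Lambda_x$ contain the normals of the facets through $x$, so that $T_x=\{z:\ell(z)\ge0\text{ for all }\ell\in\Lambda_x\}$.
We need two properties.
\begin{itemize}
\item[(B1)] If $f$ is an edge direction of $K$ and $\ell,\ell'\in\Lambda_x$, then $\ell(f)\ell'(f)\ge0$.
\item[(B2)] If the facets with normals $m_+,m_-$ share an edge with direction $f$, then every $\ell\in\Lambda$ with $\ell(f)=0$ has the form $\pm(\alpha m_+-\beta m_-)$ with $\alpha,\beta\ge0$.
\end{itemize}
For (B1), take a vertex $y$ with $\Lambda_x\subseteq\Lambda_y$.
By Lemma~\ref{lem:fan}, $T_y$ contains $f$ or $-f$.
For (B2), write $\ell$ as a linear combination of $m_+$ and $m_-$.
A combination with two positive coefficients is minimized only on the edge, so neither it nor its negative is in $\Lambda$.

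Every difference of two bodies of $\F$ has the facet normals $\Lambda$.
Hence, for $A,B\in\F$,
\begin{equation}\label{eq:meet}
 A\cap B\ne\emptyset\iff \min_A\ell\le\max_B\ell\quad\text{for all }\ell\in\Lambda.
\end{equation}
A relation between two finite lists $X,Y$ has \emph{complexity $k$} if it is a Boolean function of $k$ comparisons $\alpha_i(x)\le\beta_i(y)$, for real-valued functions $\alpha_i,\beta_i$.
The next lemma is an elementary case of the density theorem of Alon et al.~\cite{apprs}.
Appendix~\ref{ap:rect} gives its proof.

\begin{lemma}[Dense rectangles]\label{lem:rect}
For every $k$ and $\rho>0$, there is $\kappa>0$ with the following property.
If a relation of complexity $k$ holds on at least $\rho|X||Y|$ pairs, then it holds on all of $X'\times Y'$ for some sublists with $|X'|\ge\kappa|X|$ and $|Y'|\ge\kappa|Y|$.
An algorithm running in the time needed to sort the lists finds such sublists.
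On sparser relations, it either finds them or reports failure.
\end{lemma}

\subsection{Grids of walks}

An \emph{$N$-grid of length $r$} consists of bodies $W^k_{ij}\in\F$, for $0\le k\le r$ and $i,j\in[N]$, with three properties.
The body $W^0_{ij}$ depends only on the row $i$, and $W^r_{ij}$ depends only on the column $j$.
Each $W^{k-1}_{ij}$ meets $W^k_{ij}$.
Finally, $W^{k-1}_{ij}$ misses $W^k_{i'j'}$ whenever $i\ne i'$ and $j\ne j'$.
The bodies with upper index $k$ form \emph{layer $k$}.

\begin{lemma}[Grid extraction]\label{lem:grid}
If $r\ge1$ and $\vc_r(\F)=\infty$, then an $N$-grid of length $r$ exists for every $N$.
\end{lemma}

\begin{proof}
Let $s$ be large, put $n=2^s$, and let $E$ be the set of orthogonal pairs in $\mathbb F_2^s\times\mathbb F_2^s$.
Then $|E|\ge n^2/2$.
If $I\times J\subseteq E$, then $I$ and $J$ span orthogonal subspaces, so $|I||J|\le n$.

Take a shattered set of bodies $C_j$, $j\in\mathbb F_2^s$.
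Choose bodies $A_i$ of the same graph such that $A_i$ is within distance $r$ of $C_j$ exactly when $(i,j)\in E$.
For each $e=(i,j)\in E$, fix a walk $A_i=W^0_e,\dots,W^r_e=C_j$, repeating a body if necessary.
Say that $(e,e')$ is \emph{linked at step $k$} if $W^{k-1}_e$ meets $W^k_{e'}$.
In that case the row of $e$ and the column of $e'$ form a pair in $E$.

Put $\rho=2^{-N^2}/(2rN^4)$, and suppose that at least $\rho|E|^2$ pairs are linked at one step.
By~\eqref{eq:meet} and Lemma~\ref{lem:rect}, there are $E_1,E_2\subseteq E$, each of size at least $\kappa n^2/2$, with all of $E_1\times E_2$ linked.
The set $E_1$ uses at least $\kappa n/2$ rows, and $E_2$ uses at least $\kappa n/2$ columns.
Thus $\kappa^2n^2/4\le n$, which is false for large $s$.
So fewer than $\rho n^4$ pairs are linked at each step.

Sample $N$ rows and $N$ columns independently and uniformly.
By two applications of Jensen's inequality, all $N^2$ entries belong to $E$ with probability at least $2^{-N^2}$.
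Two entries that share neither a sample row nor a sample column are independent and uniform.
The probability that some such pair is linked is therefore at most $rN^4\rho<2^{-N^2}$.
Some outcome has all entries in $E$ and no such link, and its walks form a grid.
\end{proof}

Assume from now on that $\vc_r(\F)=\infty$ for some $r\ge1$.
We use the product Ramsey theorem~\cite{grs}: for any colouring of the $a\times b$ subarrays of a sufficiently large array by a bounded number of colours, some $N\times N$ subarray is monochromatic.

\paragraph*{From bodies to points.}
Describe each body by a fixed representative of its shape and a position vector.
Every body of a grid is within $2r$ steps of $W^0_{11}$.
After a translation, all positions thus lie in a bounded region independent of $N$.
A polytope agrees with $x+T_x$ near each of its points $x$.
By compactness, there is $\zeta>0$ such that the following holds for each difference $Q$ of two representatives.
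On any set of diameter at most $\zeta$ that meets $Q$, the polytope $Q$ agrees with $x+T_x$ for some $x\in Q$.

Cut the region into finitely many cells of diameter at most $\zeta/2$.
By the Ramsey theorem, we may assume that each layer uses one shape and one cell.
All the polytopes $Q$ have the same cones as $K$.
So for each step $k$ there are a vector $x_k$ and a set $\Lambda_k$, of the form $\Lambda_x$ with $x\in K$, that describe the step.
Namely, positions $p$ in layer $k-1$ and $q$ in layer $k$ give intersecting bodies exactly when $\ell(q-p-x_k)\ge0$ for all $\ell\in\Lambda_k$.
Subtract $x_1+\dots+x_k$ from the positions in layer $k$.
We obtain points $p^k_{ij}\in\R^3$ such that
\begin{itemize}
\item[(G1)] $p^0_{ij}$ depends only on $i$, and $p^r_{ij}$ depends only on $j$;
\item[(G2)] $\ell(p^{k-1}_{ij})\le\ell(p^k_{ij})$ for all $\ell\in\Lambda_k$;
\item[(G3)] if $i\ne i'$ and $j\ne j'$, then $\ell(p^k_{ij})<\ell(p^{k-1}_{i'j'})$ for some $\ell\in\Lambda_k$.
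\end{itemize}

\paragraph*{Homogeneity.}
A \emph{window} of a layer $p$ consists of rows $i^-<i<i^+$ and columns $j^-<j<j^+$.
Its vertical and horizontal vectors are
\[
 V=p_{i^+j}-p_{i^-j},\qquad H=p_{ij^+}-p_{ij^-}.
\]
Put $\Lambda^+=\Lambda\cup(\Lambda+\Lambda)$.
For $\ell\in\Lambda^+$, consider the statements $\ell(p^k_{ij})\le\ell(p^{k'}_{i'j'})$ and, for the windows of each layer, the statements
\[
 (N-2)|\ell(H)|\le|\ell(V)|,\qquad (N-2)|\ell(V)|\le|\ell(H)|,\qquad \|H\|\le\|V\|.
\]
Apply the Ramsey theorem for all $a,b\le3$.
For each $N\ge5$, this gives an $N$-grid in which the truth of every such statement depends only on the relative order of its row indices and of its column indices.
Pass to a subsequence of these grids on which the sets $\Lambda_k$ and all truth values are the same.
Limits and the notation $o(\cdot)$ refer to $N\to\infty$ along this subsequence.

Apart from (G1), our assumptions survive reversing the rows, reversing the columns, and exchanging rows with columns.
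We use these symmetries freely.

For a layer $p$, let $\Row$ be the set of linear forms $\ell$ with $\ell(p_{ij})<\ell(p_{i'j'})$ whenever $i<i'$, for all $j,j'$.
Define $\Col$ in the same way, with the condition $j<j'$.
Both sets are closed under positive linear combinations.
The sets $\Row,-\Row,\Col,-\Col$ are pairwise disjoint.
The first part of the next lemma is the lexicographic phenomenon of Fishburn and Graham~\cite{fg}.
Appendix~\ref{ap:orders} proves both parts.

\begin{lemma}[Orders]\label{lem:orders}
In each layer, a form $\ell\in\Lambda^+$ is constant or belongs to $\pm\Row$ or $\pm\Col$.
If $\ell\in\Row$, then $(N-2)|\ell(H)|\le\ell(V)$ in every window.
If $\ell\in\Col$, then $(N-2)|\ell(V)|\le\ell(H)$ in every window.
\end{lemma}

\subsection{Row layers and column layers}

Consider consecutive layers $p=p^{k-1}$ and $q=p^k$.
A \emph{row pair} consists of $\ell_+,\ell_-\in\Lambda_k$ such that
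\begin{equation}\label{eq:pair}
 \ell_+(q_{ij})<\ell_+(p_{i'j'})\quad\text{whenever }i<i',
 \qquad
 \ell_-(q_{ij})<\ell_-(p_{i'j'})\quad\text{whenever }i>i'.
\end{equation}
By (G2), we then have $\ell_+\in\Row$ and $\ell_-\in-\Row$ in both layers.
A \emph{column pair} is defined symmetrically.

\begin{lemma}[Barriers]\label{lem:barrier}
Every step has a row pair or a column pair.
\end{lemma}

\begin{proof}
By (G3), some $\ell\in\Lambda_k$ satisfies $\ell(q_{11})<\ell(p_{22})$.
Homogeneity gives $\ell(q_{ij})<\ell(p_{i'j'})$ whenever $i<i'$ and $j<j'$.
By (G2), $\ell(p_{11})<\ell(p_{22})$, so $\ell$ belongs to $\Row$ or $\Col$ in the layer $p$.
If $\ell\in\Row$, then
\[
 \ell(q_{11})<\ell(p_{22})<\ell(p_{31}),\qquad \ell(q_{12})<\ell(p_{23})<\ell(p_{31}).
\]
These inequalities cover the cases $j=j'$ and $j>j'$, so $\ell$ satisfies the condition on $\ell_+$ in~\eqref{eq:pair}.
If $\ell\in\Col$, it satisfies the corresponding condition for columns.

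Now reverse the rows, the columns, or both.
For each pair of signs $(\sigma,\tau)$, we obtain either the member of a row pair with sign $\sigma$ or the member of a column pair with sign $\tau$.
If no row member exists for some sign $\sigma$, then $(\sigma,+)$ and $(\sigma,-)$ supply a column pair.
\end{proof}

In particular, no layer is constant.
By Lemma~\ref{lem:orders}, the vectors $V$ and $H$ of a window are never both zero.
Call a layer \emph{tall} if $\|H\|\le\|V\|$ in its windows, and \emph{wide} otherwise.

\begin{lemma}[Scales]\label{lem:scale}
For any choice of one window in each grid, a tall layer has $\|H\|=o(\|V\|)$, and a wide layer has $\|V\|=o(\|H\|)$.
\end{lemma}

\begin{proof}
Otherwise, on a subsequence, a common rescaling of $V$ and $H$ converges to two nonzero vectors $v$ and $h$.
Lemma~\ref{lem:orders} gives $\ell(v)\ell(h)=0$ for every $\ell\in\Lambda^+$.
Choose $\ell_1,\ell_2\in\Lambda$ with $\ell_1(v)\ne0$ and $\ell_2(h)\ne0$.
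Then $\ell_1(h)=\ell_2(v)=0$.
The form $\ell_1+\ell_2\in\Lambda^+$ vanishes on neither $v$ nor $h$, a contradiction.
\end{proof}

The \emph{central window} has rows and columns $2,3,4$.
After passing to a further subsequence, the unit vector along the longer of its two vectors converges in every layer.
The limit $\omega$ is the \emph{direction} of the layer.
For a tall layer and $\ell\in\Lambda$, Lemmas~\ref{lem:orders} and~\ref{lem:scale} give
\begin{equation}\label{eq:direction}
 \ell\in\pm\Col\ \Rightarrow\ \ell(\omega)=0,\qquad
 \ell\in\Row\ \Rightarrow\ \ell(\omega)\ge0,\qquad
 \ell(\omega)>0\ \Rightarrow\ \ell\in\Row.
\end{equation}
For a wide layer, the same holds with $\Row$ and $\Col$ exchanged.

We can now state the invariant.
A layer is a \emph{row layer} if two intersecting facets of $K$ have normals in $\Row$ and $-\Row$, respectively, and either these facets share an edge or the layer is tall.
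A \emph{column layer} is defined with $\Col$ and wide in place of $\Row$ and tall.

\begin{lemma}[Propagation]\label{lem:step}
Two consecutive layers are both row layers or both column layers.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:barrier} and symmetry, assume that the step has a row pair $\ell_+,\ell_-$.
If the two facets share an edge, or if both layers are tall, then both layers are row layers.
So assume that the facets meet in a single vertex and that one of the layers is wide.
Call this layer $w\in\{p,q\}$.

Let $T=\{z:\ell(z)\ge0\text{ for all }\ell\in\Lambda_k\}$ be the cone at that vertex.
Since the facets have no other common point,
\begin{equation}\label{eq:pointed}
 T\cap\ker\ell_+\cap\ker\ell_-=\{0\}.
\end{equation}
By compactness, $\|z\|=O(\ell_+(z)+\ell_-(z))$ for $z\in T$.

For $2\le i\le4$ and every $j$, (G2) and~\eqref{eq:pair} give
\[
 \ell_+(w_{13})<\ell_+(p_{ij})\le\ell_+(q_{ij})<\ell_+(w_{53}),\qquad
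 \ell_-(w_{53})<\ell_-(p_{ij})\le\ell_-(q_{ij})<\ell_-(w_{13}).
\]
As $q_{ij}-p_{ij}\in T$, it follows that $\|q_{ij}-p_{ij}\|=O(\|w_{53}-w_{13}\|)$.
Put $H=w_{34}-w_{32}$, the horizontal vector of the central window of $w$.
Lemma~\ref{lem:scale}, applied to rows $1,3,5$ and columns $2,3,4$, gives $\|w_{53}-w_{13}\|=o(\|H\|)$.
The central windows of $p$ and $q$ therefore differ by $o(\|H\|)$ in every entry.
Hence both layers are wide, and they have the same direction $\omega$.

By~\eqref{eq:direction} for wide layers, $\ell_+(\omega)=\ell_-(\omega)=0$.
By~\eqref{eq:pointed}, neither $\omega$ nor $-\omega$ lies in $T$.
Thus $\Lambda_k$ contains a form that is positive on $\omega$ and a form that is negative on $\omega$.
These belong to $\Col$ and $-\Col$ in both layers, so both are column layers.
\end{proof}

The next lemma is where the belt condition (B1) enters.

\begin{lemma}[Exclusion]\label{lem:excl}
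No layer is both a row layer and a column layer.
\end{lemma}

\begin{proof}
Suppose that a layer is both.
By symmetry it is tall, with direction $\omega$.
As a column layer, it then has normals $m_+\in\Col$ and $m_-\in-\Col$ whose facets share an edge.
Both vanish on $\omega$ by~\eqref{eq:direction}, so $\omega$ is the direction of this edge.
By (B2), every $\ell\in\Lambda$ that vanishes on $\omega$ belongs to $\pm\Col$.

As a row layer, it has normals $\ell_+\in\Row$ and $\ell_-\in-\Row$ of intersecting facets.
Neither vanishes on $\omega$.
Now~\eqref{eq:direction} gives $\ell_+(\omega)>0>\ell_-(\omega)$, contradicting (B1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
The case $r=0$ is trivial.
If $r\ge1$ and $\vc_r(\F)=\infty$, take the grids constructed above.
By (G1), layer $0$ has $\Col=\emptyset$, so it is not a column layer.
Lemma~\ref{lem:step} makes layers $0$ and $1$ row layers.
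Lemmas~\ref{lem:step} and~\ref{lem:excl} then show inductively that layer $r$ is a row layer.
But layer $r$ has $\Row=\emptyset$ by (G1), a contradiction.
\end{proof}

\section{A subquadratic algorithm for belt types}\label{sec:alg}

Fix $\Delta\ge1$.
A \emph{path query} for vertices $(a,c)$ returns a walk from $a$ to $c$ with at most $\Delta$ edges, or the answer \emph{far} if there is none.
We first answer such queries, using the familiar split into high and low degrees~\cite{ayz}.
We then show that $O(n^{2-\delta})$ queries suffice.
The notation $\widetilde O$ hides polylogarithmic factors.

\begin{lemma}[Path queries]\label{lem:oracle}
For $2\le\tau\le n$, after $\widetilde O(n^2/\tau)$ preprocessing, a path query can be answered in $O(\tau^{2\Delta})$ time.
The answer is a fixed function of $(a,c)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:meet}, intersection is a dominance relation in dimension $|\Lambda|$.
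A range tree~\cite{bcko} writes the set of intersecting ordered pairs as a union of products $X\times Y$ of total size $\sum(|X|+|Y|)=\widetilde O(n)$, in $\widetilde O(n)$ time.
For each product, add a node with arcs from $X$ and arcs to $Y$.
Walks with $\Delta$ edges correspond to walks with $2\Delta$ arcs in the resulting digraph.

Call a node heavy if its out-degree exceeds $\tau$.
Store a breadth-first search tree from each of the $\widetilde O(n/\tau)$ heavy nodes.
For a query, enumerate in a fixed order the walks from $a$ that have at most $2\Delta$ arcs and never leave a heavy node.
There are $O(\tau^{2\Delta})$ of them.
A short walk to $c$ either appears in this list or has a listed prefix ending at a heavy node.
In the second case, the stored tree completes the prefix to a short walk.
\end{proof}

Let $D=\vc_\Delta(\F)$, which is finite by Theorem~\ref{thm:vc}, and put $t=2^{D+1}$.
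Given vertices $a_1,\dots,a_t$ and $c_1,\dots,c_t$, consider the array of answers to the queries $(a_i,c_j)$.
Call an entry $(i,j)$ \emph{good} if another entry is far, or if $a_i$ and $c_j$ have distance at most $\Delta$ in the subgraph induced by the walks of all other entries.

\begin{lemma}[Redundant walks]\label{lem:good}
Every such array has a good entry.
\end{lemma}

\begin{proof}
Suppose not.
Then no entry is far.
Index the rows by the subsets $I\subseteq[D+1]$.
Consider the subgraph induced by all $a_I$, all $c_j$, and the walks of the entries $(I,j)$ with $j\in I$.
In this subgraph, $a_I$ is within distance $\Delta$ of $c_j$ for $j\in I$.
For $j\in[D+1]\setminus I$, every vertex of the subgraph lies on the walk of an entry other than $(I,j)$.
Since $(I,j)$ is not good, the distance from $a_I$ to $c_j$ in the subgraph exceeds $\Delta$.
Thus $c_1,\dots,c_{D+1}$ are shattered, contrary to the definition of $D$.
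\end{proof}

\paragraph*{One trial.}
Let $A$ and $C$ be lists of $m$ vertices each.
Sample $a_2,\dots,a_t$ from $A$ and $c_2,\dots,c_t$ from $C$, independently and uniformly.
Query all pairs $(a,c_j)$ with $a\in A$ and all pairs $(a_i,c)$ with $c\in C$.
If any answer is far, the whole algorithm returns no.

Otherwise, call $(a,c)$ \emph{covered} if entry $(1,1)$ is good for $a_1=a$ and $c_1=c$.
A covered pair has distance at most $\Delta$.
Coverage is determined by the intersections among a bounded number of bodies, each of which depends only on $a$, only on $c$, or on neither.
By~\eqref{eq:meet}, it is a relation of bounded complexity.

Let $Z=1$ if the trial finds a far pair, and let $Z$ be the fraction of covered pairs otherwise.
Lemma~\ref{lem:good} and symmetry show that entry $(1,1)$ of a random array is good with probability at least $1/t^2$.
Hence $\mathbb E[Z]\ge1/t^2$.
Since $Z\le1$, we have $Z\ge\rho=1/(2t^2)$ with probability at least $\rho$.
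Apply the algorithm of Lemma~\ref{lem:rect} with this $\rho$, and repeat the trial if it fails.
After a constant expected number of trials, we have a far pair or a covered rectangle with sides at least $\kappa m$.

\paragraph*{Recursion and running time.}
Fix an integer $b\ge\max\{2,1/\kappa\}$.
Start with two copies of the vertex list, padded by repetitions to the next power of $b$.
If $m=1$, query the single pair, and return no if it is far.
Otherwise, find a covered rectangle and shrink its sides to $m/b$.
Split each list into $b$ equal blocks so that the rectangle is one pair of blocks.
Recurse on the other $b^2-1$ pairs.
Return yes if no far pair is ever found.
Every pair is then covered or queried, so the answer is always correct.

Counting a query as one operation, the expected cost satisfies
\[
 T(m)\le(b^2-1)\,T(m/b)+O(m\log m).
\]
Thus $T(n)=O(n^{2-\delta})$ for $\delta=2-\log_b(b^2-1)>0$.
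By Lemma~\ref{lem:oracle}, the total expected time is $\widetilde O(n^2/\tau+n^{2-\delta}\tau^{2\Delta})$.
Choosing $\tau=\lceil n^{\delta/(2\Delta+1)}\rceil$ proves Theorem~\ref{thm:alg} with $\varepsilon=\delta/(2\Delta+2)$.

\section{A quadratic lower bound for all other types}\label{sec:lower}

We use the following standard facts about semialgebraic sets~\cite{bcr}.
First-order definitions preserve semialgebraicity, and choices can be made semialgebraically.
The finite members of a semialgebraic family of sets have bounded size.
An infinite semialgebraic set contains an injective semialgebraic $C^1$ arc with nonzero derivative.
A positive semialgebraic function $\mu$ on $(0,1]$ satisfies $\mu(\theta)\ge\theta^c$ for some integer $c\ge1$ and all small $\theta$.

\subsection{Combs}

A \emph{comb} in $\F$ consists of a body $M$, vectors $u\ne0$ and $z$, and continuous semialgebraic families of bodies $B^\pm(t),L^\pm(t)$ for $t\in[0,1]$.
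All bodies belong to $\F$, and the following conditions hold.
\begin{itemize}
\item[(C1)] Each of $M+z+\lambda u$ and $B^\pm(t)+\lambda u$ meets $M$ exactly when $\lambda=0$.
\item[(C2)] For each sign, $L^\pm(t)$ meets $B^\pm(t')$ exactly when $t=t'$.
\item[(C3)] For every $k\ge0$, nonconsecutive members of the sequence
\[
 L^-(0),\ B^-(0),\ M,\ M+z,\ \dots,\ M+kz,\ B^+(0)+kz,\ L^+(0)+kz
\]
are disjoint.
\end{itemize}
We may always restrict $t$ to a shorter interval $[0,t_0]$ and rescale it.

\begin{lemma}\label{lem:comb}
If $\F$ has a comb, then both conclusions of Theorem~\ref{thm:lower} hold for $\F$.
\end{lemma}

\begin{proof}
Fix $k\ge0$.
Choose interior points $b^\pm$ of $B^\pm(0)$ and $l^\pm$ of $L^\pm(0)$.
Shorten the interval so that the balls of some fixed radius $\rho>0$ about these points lie in $B^\pm(t)$ and $L^\pm(t)$, respectively, for all $t$.
Shorten it further so that the disjointness in (C3), for this $k$, holds with a fixed positive gap for all choices of parameters.
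By (C2) and compactness, the minimum distance between $L^\pm(t)$ and $B^\pm(t')$ over $|t-t'|\ge\theta$ is positive.
It is semialgebraic in $\theta$, hence at least $\theta^c$ for small $\theta$.

Let $n$ be large, let $m\le n$, and take subsets $I_i^\pm\subseteq[m]$ for $i\in[n]$.
Put $\eta=n^{-c-1}$ and $\xi=n^{-c-3}$.
We use the following $k+5$ layers, in this order:
\begin{align*}
 X_i^-&=L^-(i/n)+\eta(b^--l^-),&& i\in[n],\\
 Y_{ij}^-&=B^-(i/n)+j\xi u,&& i\in[n],\ j\in I_i^-,\\
 Z_j^h&=M+hz+j\xi u,&& j\in[m],\text{ one layer for each }h=0,\dots,k,\\
 Y_{ij}^+&=B^+(i/n)+kz+j\xi u,&& i\in[n],\ j\in I_i^+,\\
 X_i^+&=L^+(i/n)+kz+\eta(b^+-l^+),&& i\in[n].
\end{align*}
For large $n$, each layer has a common point, and nonconsecutive layers are disjoint.
By (C1), bodies in consecutive layers among $Y^-,Z^0,\dots,Z^k,Y^+$ meet exactly when their indices $j$ agree.

Next, $X_i^\pm$ meets $Y_{i'j}^\pm$ exactly when $i=i'$.
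For $i\ne i'$, the shifts have total length $o(n^{-c})$ and cannot close the gap.
For $i=i'$, omit the sign and the common shift $kz$, and take $w\in L(i/n)\cap B(i/n)$.
The point $(1-\eta)w+\eta b$ belongs to $X_i$.
The ball of radius $\eta\rho$ about it lies in $B(i/n)$.
Since $\|j\xi u\|\le\eta\rho$ for large $n$, the point also belongs to $Y_{ij}$.

It follows that $X_i^-$ is within distance $k+2$ of $Z_j^k$ exactly when $j\in I_i^-$.
Take $n=2^m$, and let the sets $I_i^-$ run through all subsets of $[m]$.
This shatters $m$ vertices for arbitrarily large $m$, so $\vc_{k+2}(\F)=\infty$.

Now let the sets form an OV instance.
We may assume that they are nonempty.
A path of length $k+4$ from $X_i^-$ to $X_{i'}^+$ must advance one layer at each step.
It therefore exists exactly when $I_i^-\cap I_{i'}^+\ne\emptyset$.
Two vertices in the same end layer are adjacent.
In every remaining pair, one vertex is within two steps of a layer $Z^h$ and the other is within one step.
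Any two vertices of the layers $Z^h$ have distance at most $k+1$, so such a pair has distance at most $k+4$.
The diameter is thus at most $k+4$ exactly when the instance has no disjoint pair.
There are $O(n\log^2n)$ bodies, and their parameters are values of fixed semialgebraic functions of $n,i,j$.
This proves the lower bound for $\Delta=k+4$.
\end{proof}

\subsection{Combs from one shape}

Let $S\in\F$ and $K=S-S$, and let $\|\cdot\|_K$ be the norm with unit ball $K$.
Then $S+p$ meets $S+q$ exactly when $\|p-q\|_K\le1$.
Suppose that we have a vector $u$ and continuous semialgebraic maps $\gamma,s$ on $[0,1]$ such that
\begin{enumerate}
\item[(i)] $\gamma(t)\in K$, and $u$ is transverse to $K$ at $\gamma(t)$;
\item[(ii)] $s(t)-\gamma(t')\in K$ exactly when $t=t'$;
\item[(iii)] $x=\gamma(0)$ and $y=s(0)-\gamma(0)$ satisfy $\|x\|_K=\|y\|_K=1<\|x+y\|_K$.
\end{enumerate}
Then $M=S$, $z=x$, $B^\pm(t)=S\pm\gamma(t)$, and $L^\pm(t)=S\pm s(t)$ form a comb.
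Conditions (C1) and (C2) follow from (i) and (ii).
In (C3), nonconsecutive positions differ by $hx$ with $h\ge2$, by $hx+y$ with $h\ge1$, or by $hx+2y$ with $h\ge2$.
By (iii) and convexity, $\|\lambda x+y\|_K>1$ for all $\lambda\ge1$.
All these differences therefore lie outside $K$.

We record two observations about a vertex $y$ of a symmetric polytope $K$.
\begin{itemize}
\item[(V1)] For every $x\ne0$, at least one of $x+y$ and $x-y$ lies outside $K$.
\item[(V2)] Every line that avoids the origin contains a vector transverse at $y$.
\end{itemize}
If (V1) failed, $y$ would be the midpoint of the two points $y\pm x$ of $K$.
For (V2), the closed cones $T_y$ and $-T_y$ meet only at the origin.
If they covered the line, one of them would contain it, by connectedness.
But the cone at a vertex contains no line.

\begin{lemma}[Curved bodies]\label{lem:curved}
If $d\ge3$ and $K$ is not a polytope, then $\F$ has a comb.
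\end{lemma}

\begin{proof}
We use two classical theorems.
By Klee~\cite{klee}, a body in $\R^d$, $d\ge3$, is a polytope if all its orthogonal projections to hyperplanes are polytopes.
By Ewald, Larman, and Rogers~\cite{elr}, the directions of the segments in the boundary of a body form a null set on the sphere.

For a unit vector $u$, let $E_u$ be the set of extreme points of $K$ at which $u$ is transverse.
Fix $N$, and consider the vectors $u$ along which the projection of $K$ has more than $N$ extreme points.
By Klee's theorem, they form a nonempty set.
This set is open, because a limit of polytopes with at most $N$ vertices is again such a polytope.
Choose $u$ in it that is parallel to no boundary segment.
Each extreme point of the projection then has a single preimage, which belongs to $E_u$.
Hence $|E_u|>N$.

The sets $E_u$ form a semialgebraic family of unbounded size, so one of them is infinite.
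Let $\gamma$ be an injective semialgebraic arc in it, and put $s=2\gamma$.
Conditions (i) and (iii) are immediate.
If $2\gamma(t)-\gamma(t')\in K$, then the extreme point $\gamma(t)$ is the midpoint of this point and $\gamma(t')$.
This forces $t=t'$ and proves (ii).
\end{proof}

\begin{lemma}[Other polytopes]\label{lem:poly}
If $K$ is a polytope, and either $d\ge4$ or $d=3$ and $K$ is not a belt polytope, then $\F$ has a comb.
\end{lemma}

\begin{proof}
There are a face $F$ of dimension $d-2$, a vector $f$ parallel to $F$, and a vertex $y$ at which $f$ is transverse.
For $d=3$, this is Lemma~\ref{lem:fan}.
For $d\ge4$, choose any $F$ and $y$, and apply (V2) inside the linear space parallel to $F$.

Take $x$ in the relative interior of $F$.
By (V1), after possibly replacing $y$ by $-y$, we have $x+y\notin K$.
Choose $u$ on which the normals of the two facets through $F$ have opposite signs.
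Then $u$ is transverse at every point of $F$.
For small $\delta>0$, the maps $\gamma(t)=x+t\delta f$ and $s(t)=\gamma(t)+y$ satisfy (i)--(iii).
\end{proof}

\subsection{Combs from several shapes}

Assume now that $d=3$ and that $S-S$ is a belt polytope for every $S\in\F$.
A summand of a polytope is a polytope, so all bodies of $\F$ are polytopes.
We also recall that the face of a sum exposed by a linear form is the sum of the faces exposed by that form~\cite{schneider}.
Consequently, the edge directions of a sum are exactly those of its summands.

\begin{lemma}[Incompatible shapes]\label{lem:stack}
If the normal fans of the polytopes $S-S'$, for $S,S'\in\F$, are not all equal to one arrangement fan, then $\F$ has a comb.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:fan} with the set of all edge directions of bodies in $\F$.
It gives $S,S',M\in\F$ and an edge direction $f$ of $M$ that is transverse at a vertex of $S-S'$.
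Choose $\varphi\in f^\perp$ exposing this vertex.
Perturb it within $f^\perp$ so that it vanishes on no other edge direction of $S,S',M$.

Call the faces that maximize and minimize $\varphi$ the \emph{top} and the \emph{bottom}.
For each of our three bodies, each of these faces is a point or an edge parallel to $f$.
The top of $S$ and the bottom of $S'$ are points.
Since $M-M$ is a belt polytope with edge direction $f$, the form $\varphi$ exposes no vertex of it.
Thus the top or the bottom of $M$ is an edge.
Replacing $(\varphi,S,S')$ by $(-\varphi,S',S)$ if necessary, assume that the top is an edge.

We stack five translates $L^-,B^-,M,B^+,L^+$ from bottom to top.
The midpoint of each top coincides with the midpoint of the next bottom.
The bodies $L^-$ and $B^+$ are translates of $S$, and $L^+$ is a translate of $S'$.
The body $B^-$ is a translate of $S'$ if the bottom of $M$ is an edge, and of $M$ otherwise.
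Each of the two outer contacts is between two points.
Each of the two inner contacts involves an edge parallel to $f$.

Let $z$ lead from the midpoint of the bottom of $M$ to the midpoint of its top.
Choose $u\in\ker\varphi$ not parallel to $f$.
For small $\delta>0$, put $B^\pm(t)=B^\pm+t\delta f$ and $L^\pm(t)=L^\pm+t\delta f$.
Consecutive bodies can meet only in their common supporting plane.
An edge contact survives a small shift along $f$ and is destroyed by every nonzero shift along $u$.
This includes the contact between $M$ and $M+z$, so (C1) holds.
A contact between two points is destroyed by every nonzero shift along $f$, which gives (C2).
Nonconsecutive bodies in (C3) have disjoint ranges of $\varphi$.
\end{proof}

\begin{lemma}[Infinitely many shapes]\label{lem:infinite}
If all $S-S'$ have one arrangement fan $\Sigma$ as their normal fan, and $\F$ has infinitely many shapes, then $\F$ has a comb.
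\end{lemma}

\begin{proof}
For each chamber $\sigma$ of $\Sigma$, the forms in its interior expose a single vertex $q_\sigma$ of $-S$.
Translate each $S\in\F$ so that $q_{\sigma_0}=0$ for one fixed chamber $\sigma_0$.
The tuples $(q_\sigma)_\sigma$ determine the shapes, so they form an infinite semialgebraic set.
A $C^1$ arc with nonzero derivative in this set gives bodies $S_t\in\F$.

Put $K_t=S_0-S_t$ and $K=K_0$.
All $K_t$ have the same normal fan, and hence the same cones at corresponding faces.
For a vertex $x$ of $K$, let $P_x(t)$ be the corresponding vertex of $K_t$, and put $v(x)=P_x'(0)$.
These velocities are the derivatives of the $q_\sigma$.
One of them is zero and another is not.

We claim that $K$ has vertices $x,y$ with $x+y\notin K$ and
\begin{equation}\label{eq:velocity}
 v(x)-v(-y)=\pm\bigl(v(-x)-v(y)\bigr)\ne0.
\end{equation}
If $v(x)\ne v(-x)$ for some $x$, take $y=x$.
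Otherwise $v$ is even.
In that case take $x,y$ with $v(x)\ne v(y)$, and choose the sign of $y$ by (V1).

Choose an edge at $x$ whose direction $f$ is not parallel to the vector in~\eqref{eq:velocity}.
Take $\bar x$ in its relative interior, close enough to $x$ that $\bar x+y\notin K$.
Choose $u$ transverse to $K$ at $\bar x$, and hence also at $-\bar x$.
By (V2), there is $\lambda$ such that $v(x)-v(-y)+\lambda f$ is transverse at $y$.
Define
\[
 \gamma(t)=P_x(t)+(\bar x-x)+\lambda tf,\qquad s(t)=\gamma(t)-P_{-y}(t),
\]
and put $M=S_0$, $z=\bar x$, $B^+(t)=S_t+\gamma(t)$, and $L^+(t)=S_0+s(t)$.

For small $t$, the point $\gamma(t)$ lies in the relative interior of the corresponding edge of $K_t$.
Thus $u$ is transverse to $K_t$ there, which gives (C1) for $B^+$.
Condition (C1) for $M+z$ is the transversality at $\bar x$.
The body $L^+(t)$ meets $B^+(t')$ exactly when
\[
 P_{-y}(t')+s(t')-s(t)\in K_{t'}.
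\]
This holds for $t=t'$.
For $t\ne t'$, it would require $s(t')-s(t)\in-T_y$.
However, $s'(0)$ lies outside the closed set $T_y\cup-T_y$.
After shortening the interval, so does every difference quotient of $s$.
This proves (C2).

Define $B^-$ and $L^-$ in the same way from $-x,-\bar x,-y$, with their own value of $\lambda$.
This is possible by~\eqref{eq:velocity}.
At $t=0$, all bodies are translates of $S_0$, and $B^\pm,L^\pm$ have positions $\pm\bar x$ and $\pm(\bar x+y)$.
Condition (C3) thus follows exactly as for one shape.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $d\ge4$, or if some $S-S$ is not a belt polytope, then Lemma~\ref{lem:curved} or Lemma~\ref{lem:poly} gives a comb.
Otherwise, since $\F$ is not a belt type, Lemma~\ref{lem:stack} or Lemma~\ref{lem:infinite} gives one.
Apply Lemma~\ref{lem:comb}.
\end{proof}

\section{Conclusion}
For convex bodies in dimension at least three and any fixed $\Delta\ge4$, three conditions coincide under the OV hypothesis: a truly subquadratic diameter test, bounded VC-dimension, and being a belt type.
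The thresholds two and three may still separate the remaining types.
It would also be useful to have explicit bounds on $\vc_r$ in terms of $r$, the number of shapes, and the number of planes in the arrangement.

\appendix
\section{Dense rectangles}\label{ap:rect}

\begin{proof}[Proof of Lemma~\ref{lem:rect}]
Put $g=\lceil2k/\rho\rceil$.
For each $i$, sort the values $\beta_i(y)$ and mark every $\lceil|Y|/g\rceil$-th value.
The marks divide $\R$ into at most $2g+1$ pieces, each a marked point or an open interval.
Every open piece contains at most $|Y|/g$ of the values.
Classify each $x$ by the pieces containing $\alpha_1(x),\dots,\alpha_k(x)$, and each $y$ by the pieces containing $\beta_1(y),\dots,\beta_k(y)$.

Call a pair of classes \emph{undecided} if, for some $i$, both use the same open piece.
On any other pair of classes, all comparisons are constant, and so is the relation.
Each $x$ forms an undecided pair with at most $k|Y|/g\le\rho|Y|/2$ elements $y$.
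The decided pairs of classes on which the relation holds thus cover at least $\rho|X||Y|/2$ pairs of elements.
One of them covers at least $\kappa|X||Y|$ pairs, where $\kappa=\rho/(2(2g+1)^{2k})$.
Both of its sides have the required size.
The algorithm computes the classes and inspects the constantly many decided pairs.
It reports failure if none is large enough.
\end{proof}

\section{Orders in a homogeneous layer}\label{ap:orders}

\begin{proof}[Proof of Lemma~\ref{lem:orders}]
Write $z_{ij}=\ell(p_{ij})$.
If $z_{11}=z_{12}$, then $z_{ij}$ depends only on $i$, by homogeneity.
The form is then constant or belongs to $\pm\Row$.
The case $z_{11}=z_{21}$ is symmetric.
Otherwise, reverse the rows or columns so that $z$ increases strictly in each index.
If $z_{12}<z_{21}$, then $\ell\in\Row$.
If $z_{12}>z_{21}$, then $\ell\in\Col$.
Equality would give $z_{21}=z_{13}=z_{22}$ by homogeneity, which is impossible.

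Now let $\ell\in\Row$, so that $\ell(V)>0$ in every window.
If $(N-2)|\ell(H)|\le\ell(V)$ fails in one window, it fails in all of them.
Use the windows with rows $1,i,N$ and columns $1,2,3$.
They give
\[
 |z_{i3}-z_{i1}|>\frac{z_{N2}-z_{12}}{N-2}\qquad(2\le i\le N-1).
\]
Since $\ell\in\Row$, the $N-2$ intervals with endpoints $z_{i1}$ and $z_{i3}$ are disjoint and lie between $z_{12}$ and $z_{N2}$.
Summing their lengths gives a contradiction.
The assertion for $\Col$ follows by exchanging rows and columns.
\end{proof}

\end{document}
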